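\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\pw}{p_{\mathcal W}}

\begin{document}

\title{The Sub-Halfin-Whitt Regime Is the Threshold for Zero-Waiting Load Balancing on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Abstract}

We analyze load balancing in many-server systems where each job can use only a subset of the servers, of size at least $d$. The subsets may overlap in any pattern, provided that uniformly random routing would load no server above $\lambda=1-\eps$. We prove that under join-the-shortest-queue (JSQ), idle-one-first (I1F) and join-the-idle-queue (JIQ), the steady-state probability of waiting is at most $32e^{-\eps^2d/40}$, for any number of servers and without any expansion assumption. For $\lambda=1-d^{-\alpha}$, this gives zero waiting on every such network in the sub-Halfin-Whitt regime $\alpha<0.5$. The exponent is sharp: for every $\alpha>0.5$, there are perfectly balanced networks on which the probability of waiting tends to one under all three algorithms. On symmetric networks, such as rings and tori, zero waiting persists for all $\alpha<1$, and no algorithm achieves it for $\alpha>1$. The main tool is a maximum principle for the conditional probability that a server is idle, given the states of the other servers.

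\section{Introduction}

This paper determines how heavily a network of servers can be loaded before the standard load balancing algorithms start to make jobs wait. We consider $N$ servers with infinite buffers and exponential service times. Jobs arrive according to Poisson processes, and each job must be sent at once to a server in a set that depends on its type, for example the servers that store its data. Every such set has at least $d$ servers, the load is $\lambda=1-\eps$, and no relation between $N$ and $d$ is assumed. We study JSQ, I1F \cite{GupWal}, JIQ \cite{Lu} and power-of-$s$-choices (Po$s$) \cite{Mit,VDK}.

For JSQ, I1F and JIQ, we establish a zero-one law. The worst-case probability of waiting over all networks tends to zero if $\eps^2d\to\infty$, and to one if $\eps^2d\to0$. We also show that the second case is caused by asymmetry. On a symmetric network, the probability of waiting vanishes as soon as $\eps d/\log^2d\to\infty$.

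\subsection{Related Work and Our Contributions}

When every job can use every server ($d=N$), Liu and Ying \cite{LY18} proved zero waiting for a class of algorithms at load $1-N^{-\alpha}$ with $\alpha<0.5$. The case $\alpha=0.5$ was treated for JSQ in \cite{EG,Bra}, and $0.5\le\alpha<1$ in \cite{LY22}. See \cite{LGY} for Coxian service times and \cite{You} for recent stationary limits. In the fully connected system, then, $\alpha=0.5$ is not a boundary for zero waiting.

Much less is known when jobs have limited access. Mukherjee, Borst and van Leeuwaarden \cite{MBL} showed that JSQ on a graph matches the fully connected system if every large set of servers is adjacent to almost all vertices. Weng, Zhou and Srikant \cite{WZS} extended the method of \cite{LY18} to bipartite graphs and obtained zero waiting in the sub-Halfin-Whitt regime, with finite buffers and under a similar well-connectedness condition. Such conditions, also used in \cite{RM20}, exclude networks with local structure. Rutten and Mukherjee \cite{RM23} removed them for Po$s$, but with $s$ and the load fixed, and with an error bound that is a negative power of the logarithm of the degree. Known examples in which a large degree does not help JSQ rely on unbalanced arrival flows \cite{MBL} or skewed neighborhoods \cite{GBL}.

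We prove three results.
\begin{itemize}
\item Theorem \ref{thm:main} bounds the waiting probability and the mean waiting time on an arbitrary network. To our knowledge, it is the first zero-waiting result in heavy traffic that needs no expansion. The bound does not involve $N$, and its exponent $\eps^2d$ has the optimal order.
\item Theorem \ref{thm:counter} shows that almost all jobs can be made to wait when $\eps^2d$ is small, although every server has the same nominal load. The cause is random fluctuation, which a fluid model does not see.
\item Theorem \ref{thm:sym} shows that every symmetric network has zero waiting throughout $\alpha<1$, the range known for the fully connected system.
\end{itemize}

The aggregate Lyapunov functions of \cite{LY18,WZS} are not available here, because the total number of idle servers says nothing about where they are. We instead build test functions from the unknown stationary distribution itself. Lemma \ref{lem:static} is in the spirit of inequalities for discrete Fisher information \cite{KHJ}. Theorems \ref{thm:counter} and \ref{thm:sym} use two known tools: the coupling under which one extra job never multiplies, used for the supermarket model in \cite{LM}, and a differential inequality from percolation theory \cite[Chapter 2]{Gri}. We prove the versions that we need.

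\section{Model and Main Results}

Server $i\in\{1,\dots,N\}$ has an infinite first-come-first-served buffer and exponential service times with rate $\mu_i\ge1$. We identify a job type with the set $A$ of servers that it can use. Jobs of type $A$ arrive as an independent Poisson process with rate $\lambda_A>0$, and $\Lambda=\sum_A\lambda_A$. Every server belongs to some type. The network has \emph{degree} $d$ and \emph{load} $\lambda=1-\eps\in(0,1)$ if
\begin{equation}\label{eq:net}
|A|\ge d\ \text{ for every type }A,\qquad \sum_{A\ni i}\frac{\lambda_A}{|A|}\le\lambda\mu_i\ \text{ for every server }i.
\end{equation}
The second condition is the load condition of \cite{RM23}. The network is \emph{balanced} if $\mu_i=1$ and this condition is an equality for every $i$. It is \emph{symmetric} if it is balanced, every type has exactly $d$ servers, and the permutations that preserve the types and their rates act transitively on the servers.

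For example, in the graph model of \cite{MBL}, jobs arrive at each vertex at rate $\lambda$ and can use its closed neighborhood. Any $(d-1)$-regular graph gives a balanced network, which is symmetric if the graph is vertex-transitive.

Let $Q_i$ be the number of jobs at server $i$, let $B_i=(Q_i-1)^+$, and let $n_A$ be the number of idle servers in $A$. An algorithm sends a type-$A$ job to a server $J\in A$ whose distribution depends only on $A$ and $Q$. We consider the following conditions.
\begin{itemize}
\item[(R0)] $E[B_J\mid Q,A]\le|A|^{-1}\sum_{i\in A}B_i$.
\item[(R1)] Each idle server in $A$ is chosen with probability $1/n_A$.
\item[(R2)] For some $\eta\in[0,1)$, each idle server in $A$ is chosen with probability at least $(1-\eta)/\max\{n_A,\eps|A|/8\}$.
\end{itemize}
Let $\pw$ be the steady-state probability that a job is sent to a busy server, and let $W$ be its waiting time. Logarithms are natural.

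\begin{theorem}\label{thm:main}
Consider any network satisfying \eqref{eq:net} and any algorithm satisfying (R0). Then $E[W]\le\pw/\eps$. Moreover,
\[
\pw\le32e^{-\eps^2d/40}\ \text{ under (R1)},\qquad
\pw\le\frac{9\eta+67e^{-\eps^2d/40}}{\eps}\ \text{ under (R2)}.
\]
\end{theorem}

The following algorithms are covered. Ties are always broken uniformly at random.
\begin{itemize}
\item {\bf JSQ} chooses a server in $A$ that minimizes $Q_i$. It satisfies (R0) and (R1).
\item {\bf I1F} minimizes $\min\{Q_i,2\}$ over $A$. It satisfies (R0) and (R1).
\item {\bf JIQ} minimizes $\min\{Q_i,1\}$ over $A$. It satisfies (R0) and (R1).
\item {\bf Po$s$} minimizes $Q_i$ over $s$ uniform samples from $A$, drawn with replacement. It satisfies (R0). Each idle server is chosen with probability at least $(1-e^{-sn_A/|A|})/n_A$, and this expression decreases in $n_A$. Hence (R2) holds with $\eta=e^{-s\eps/8}$.
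\end{itemize}

Theorem \ref{thm:main} also applies to unbalanced compatibility graphs. Suppose there are routing probabilities $p_{A,i}\le1/d$ with $\sum_A\lambda_Ap_{A,i}\le\lambda\mu_i$. The vector $(dp_{A,i})_{i\in A}$ lies in $[0,1]^A$ and sums to $d$, so it gives the inclusion probabilities of some random $d$-subset of $A$. If every job draws such a subset and uses it as its type, then \eqref{eq:net} holds.

\begin{theorem}\label{thm:counter}
There is an absolute constant $C$ with the following property. For every integer $d\ge1$ and every $\eps\in(0,1)$, there is a balanced network with degree $d$ and load $1-\eps$ on which JSQ, I1F and JIQ all have
\[
\pw\ge1-C(\eps^2d)^{1/3}.
\]
\end{theorem}

\begin{theorem}\label{thm:sym}
On a symmetric network with $d\ge8$ and $\eps\le d^{-1/3}$, JSQ, I1F and JIQ all have
\[
\pw\le\frac{34\log d}{\sqrt{\eps d}}.
\]
Under JSQ, we also have $E[W]\le68\log d/\sqrt{\eps d}$ whenever this bound is at most one.
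\end{theorem}

The three theorems give the following classification.

\begin{cor}\label{cor}
Let $\lambda=1-d^{-\alpha}$ with $\alpha>0$, and let $d\to\infty$, with $N$ arbitrary.
\begin{itemize}
\item If $\alpha<0.5$, then on all networks, $\pw$ and $E[W]$ are $e^{-\Omega(d^{1-2\alpha})}$ under JSQ, I1F and JIQ. Under Po$s$ with $s\ge8d^\alpha\log d$, they are $O(d^{\alpha-1})$ and $O(d^{2\alpha-1})$, respectively.
\item If $\alpha>0.5$, there are balanced networks on which $\pw\to1$ under JSQ, I1F and JIQ.
\item If $\alpha<1$, then on all symmetric networks, $\pw\to0$ under JSQ, I1F and JIQ, and $E[W]\to0$ under JSQ.
\item If $\alpha>1$, then on all symmetric networks, $\pw\to1$ under every stable algorithm.
\end{itemize}
\end{cor}

The proof of Theorem \ref{thm:main} has three steps. First, we compare the network with a loss system that drops some jobs when idle servers become scarce. Conservation of work then reduces the problem to the loss system, so the waiting jobs never have to be tracked. Second, in the loss system we consider
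\[
h_j=\frac1{\Pr(\text{server $j$ is idle}\mid\text{states of all other servers})}.
\]
One inequality bounds the negative moments of the number of idle servers in a type by the moments of the $h_j$. A second inequality, which comes from stationarity, goes in the opposite direction. Third, we combine them at the server with the largest moment. Together they contract by a factor $1-\eps/2$, whatever the geometry of the network.

\section{Proof of Theorem \ref{thm:main}}

\subsection{Comparison with a Loss System}

\begin{lemma}\label{lem:stable}
Under (R0), $Q(t)$ converges from every initial state to a unique stationary distribution, and $E[W]\le\pw/\eps$.
\end{lemma}
\begin{proof}
Let $G$ be the generator and $V=\sum_iB_i(B_i+1)/2$. An arrival increases $V$ by $Q_J=B_J+\mathbb I_{Q_J\ge1}$, and a departure from server $i$ decreases it by $B_i$. By (R0) and \eqref{eq:net},
\[
GV\le\sum_A\lambda_A\Pr(Q_J\ge1\mid Q,A)-\eps\sum_i\mu_iB_i .
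\]
The empty state is reachable from every state. The Foster-Lyapunov criterion gives the convergence and the moment bound $\eps\sum_i\mu_iE[B_i]\le\Lambda\pw$. Since $\mu_J\ge1$, a second use of (R0) and \eqref{eq:net} gives
\[
E[W]\le E[Q_J]\le\pw+\frac\lambda\Lambda\sum_i\mu_iE[B_i]\le\frac{\pw}{\eps}.\qedhere
\]
\end{proof}

The bounds on $\pw$ exceed one if $\eps^2d<120$, so assume $\eps^2d\ge120$. Set
\[
K=\lfloor\eps^2d/40\rfloor\ge3,\qquad k=K-1,\qquad m_A=\frac{\eps|A|}8\ge\frac{5K}\eps .
\]
Under (R1), put $\eta=0$ and $D_A(n)=\max\{n,\min\{n+2K,m_A\}\}$. Under (R2), put $D_A(n)=\max\{n,m_A\}$. In both cases,
\begin{equation}\label{eq:D}
0\le D_A(n+1)-D_A(n)\le1,\qquad D_A(n)\ge\max\{n,\min\{n+2K,m_A\}\}\ge2K.
\end{equation}

The \emph{loss system} has the same servers and arrivals, but no buffers. Its state is $I\in\{0,1\}^N$, where $I_i=1$ means that server $i$ is idle. Write $n'_A=\sum_{i\in A}I_i$. A type-$A$ job goes to each idle server in $A$ with probability $(1-\eta)/D_A(n'_A)$, and is dropped with the remaining probability. This chain is irreducible. Let $\delta$ be the fraction of jobs that it drops in steady state.

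\begin{lemma}\label{lem:compare}
$\pw\le\eta+\max_A\Pr(n'_A<m_A)+8\delta/\eps$.
\end{lemma}
\begin{proof}
Start both systems empty, and give them the same arrivals and the same Poisson service clocks. We couple the routing so that every server that is idle in the original system is also idle in the loss system. Suppose this holds when a type-$A$ job arrives, so that $n_A\le n'_A$. By (R1) or (R2), each server of $A$ that is idle in the original system is chosen there with probability at least $(1-\eta)/D_A(n'_A)$. We can therefore arrange that whenever the loss system chooses such a server, the original system chooses it too. This preserves the property, and so does a ring of a service clock.

Letting $t\to\infty$, we obtain $E[I_i]\ge\Pr(Q_i=0)$ and
\begin{equation}\label{eq:lip}
E\left[\left(1-\frac{n_A}{m_A}\right)^+\right]\le\Pr(n'_A<m_A)+\frac{E[n'_A]-E[n_A]}{m_A}.
\end{equation}
The two systems complete jobs at rates $\Lambda$ and $\Lambda(1-\delta)$. Hence $\sum_i\mu_i(E[I_i]-\Pr(Q_i=0))=\Lambda\delta$. All terms of this sum are nonnegative, so \eqref{eq:net} gives
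\[
\sum_A\frac{\lambda_A}{|A|}\big(E[n'_A]-E[n_A]\big)\le\Lambda\delta .
\]
Under either (R1) or (R2), a type-$A$ job waits with conditional probability at most $\eta+(1-n_A/m_A)^+$. The lemma follows by averaging \eqref{eq:lip} with the weights $\lambda_A/\Lambda$.
\end{proof}

\subsection{Bounds on Conditional Idleness}

Let $I$ have the stationary distribution of the loss system, which has full support. Let $I_{-j}$ denote the states of all servers other than $j$, and define $h_j=1/\Pr(I_j=1\mid I_{-j})$.

\begin{lemma}\label{lem:static}
For every type $A$,
\[
E\left[\left(\frac{|A|}{n'_A+K}\right)^k\right]\le\frac1{|A|}\sum_{j\in A}E[h_j^k].
\]
\end{lemma}
\begin{proof}
Write $n=n'_A$ and $\psi=|A|/(n+K)$. For $j\in A$, let $\psi_j=|A|/(n-I_j+K)$. Then $\psi_j\ge\psi$, and $\psi_j$ is a function of $I_{-j}$. The arithmetic-geometric mean inequality gives
\[
(k+1)\psi_j^k\le h_j^k+k\psi_j^{k+1}/h_j .
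\]
By the definition of $h_j$,
\[
E[\psi_j^{k+1}/h_j]=E[I_j\psi_j^{k+1}]=E\left[I_j\frac{|A|^{k+1}}{(n+k)^{k+1}}\right].
\]
Averaging over $j\in A$, we obtain
\[
(k+1)E[\psi^k]\le\frac1{|A|}\sum_{j\in A}E[h_j^k]+k|A|^kE\left[\frac n{(n+k)^{k+1}}\right].
\]
The same mean inequality gives $n(n+k+1)^k\le(n+k)^{k+1}$. The last term is therefore at most $kE[\psi^k]$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:dynamic}
For every server $j$,
\[
\mu_jE[h_j^k]\le E\left[h_j^{k-1}\left(\mu_j+\Big(1+\frac\eps2\Big)\sum_{A\ni j}\frac{\lambda_A}{n'_A+K}\right)\right].
\]
\end{lemma}
\begin{proof}
For a value $\xi$ of $I_{-j}$, define
\[
f(\xi)=\Pr(I_{-j}=\xi,I_j=0),\qquad g(\xi)=\Pr(I_{-j}=\xi,I_j=1),\qquad w=f+g.
\]
Then $h:=h_j=w/g$. Let $\nu_A(\xi)$ be the number of idle servers in $A\setminus\{j\}$. When server $j$ is idle, it becomes busy at rate
\[
r=\sum_{A\ni j}\frac{(1-\eta)\lambda_A}{D_A(\nu_A+1)}.
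\]
For $b\in\{0,1\}$, let $G_b$ be the generator of the moves of $I_{-j}$ while $I_j=b$. The generator of the loss system has stationary mean zero when applied to any function. Applying it to $I_jh^k$ and to $h^{k-1}$ gives
\[
\mu_j\sum_\xi fh^k=\sum_\xi grh^k-\sum_\xi g\,G_1h^k,\qquad
\sum_\xi\big(f\,G_0h^{k-1}+g\,G_1h^{k-1}\big)=0 .
\]
We have $fh^k=w(h^k-h^{k-1})$ and $gh^k=wh^{k-1}$. Adding $k/(k-1)$ times the second identity to the first yields
\begin{equation}\label{eq:key}
\mu_jE[h^k-h^{k-1}]=E[rh^{k-1}]+R,
\end{equation}
where
\[
R=\sum_\xi\left(-g\,G_1h^k+\frac k{k-1}\big(f\,G_0h^{k-1}+g\,G_1h^{k-1}\big)\right).
\]

Split $G_0$ and $G_1$ into elementary moves. A move is either a service completion at a server $i\neq j$, or the assignment of a job of a given type to a server $i\ne j$. Consider a move $\xi\to\xi'$ with rate $q_b$ under $G_b$, and put
\[
t=\frac{h(\xi')}{h(\xi)},\qquad \beta=\frac{f(\xi)q_0+g(\xi)q_1}{w(\xi)q_1}.
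\]
Its contribution to $R$ is
\[
w(\xi)h(\xi)^{k-1}q_1\left(1-t^k+\frac k{k-1}\beta(t^{k-1}-1)\right).
\]
Over $t>0$, the expression in parentheses is largest at $t=\beta$, where it equals
\[
\Phi(\beta)=\frac{\beta^k-k\beta+k-1}{k-1}.
\]
Note that $\Phi(1)=\Phi'(1)=0$ and $\Phi''(\beta)=k\beta^{k-2}$.

If $q_0=q_1$, then $\beta=1$ and the contribution is nonpositive. The rates can differ only when the move assigns a job of a type $A\ni j$. In that case, \eqref{eq:D} gives
\[
1\le\beta\le\frac{q_0}{q_1}=\frac{D_A(\nu_A+1)}{D_A(\nu_A)}\le1+\frac1{D_A(\nu_A)}\le1+\frac1{2K}.
\]
Thus $\beta^{k-2}\le e^{1/2}<2$, and $\Phi(\beta)\le k/D_A(\nu_A)^2$ by Taylor's theorem. For each $A\ni j$ there are $\nu_A$ such moves, and their rates $q_1$ sum to at most $\lambda_A$. Substituting into \eqref{eq:key}, we obtain
\[
\mu_jE[h^k]\le E\left[h^{k-1}\left(\mu_j+\sum_{A\ni j}\lambda_A\Big(\frac1{D_A(\nu_A)}+\frac k{D_A(\nu_A)^2}\Big)\right)\right].
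\]

Since $D_A(\nu_A)\ge D_A(n'_A)-1$, we have
\[
\frac1{D_A(\nu_A)}+\frac k{D_A(\nu_A)^2}\le\frac1{D_A(\nu_A)-k}\le\frac1{D_A(n'_A)-K}.
\]
It remains to check that $(n+K)/(D_A(n)-K)\le1+\eps/2$ for every $n$. If $n+2K\le m_A$, the ratio is at most one by \eqref{eq:D}. Otherwise $D_A(n)\ge\max\{n,m_A\}$, and the ratio is at most
\[
1+\frac{2K}{m_A-K}\le1+\frac{2\eps}{5-\eps}\le1+\frac\eps2.\qedhere
\]
\end{proof}

\subsection{Maximum Principle}

\begin{lemma}\label{lem:max}
For every type $A$, $E[(n'_A+K)^{-k}]\le\big(2/(\eps|A|)\big)^k$.
\end{lemma}
\begin{proof}
Write $\|\cdot\|_k$ for the $L^k$ norm. Let $H=\max_j\|h_j\|_k$, which is finite. By Lemma \ref{lem:static}, $\|1/(n'_A+K)\|_k\le H/|A|$ for every $A$. Apply Lemma \ref{lem:dynamic} and H\"older's inequality at a server $j$ that attains the maximum. Using \eqref{eq:net}, we get
\[
H\le1+\Big(1+\frac\eps2\Big)\frac1{\mu_j}\sum_{A\ni j}\frac{\lambda_A}{|A|}H\le1+\Big(1-\frac\eps2\Big)H .
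\]
Hence $H\le2/\eps$.
\end{proof}

We now finish the proof of the theorem. Since $2(m_A+K)/(\eps|A|)\le\frac14+\frac1{20}<e^{-1}$, Lemma \ref{lem:max} implies
\[
\Pr(n'_A<m_A)\le e^{-k},\qquad
E\left[\frac{\mathbb I_{n'_A<m_A}}{n'_A+K}\right]\le(m_A+K)^{k-1}E[(n'_A+K)^{-k}]\le\frac{e^{-k}}{m_A}.
\]

Under (R1), the loss system drops a type-$A$ job only if $n'_A<m_A$, and then with probability at most $2K/(n'_A+K)$. Therefore $\delta\le\max_A2Ke^{-k}/m_A\le2\eps e^{-k}/5$, and Lemma \ref{lem:compare} gives $\pw\le4.2e^{-k}$.

Under (R2), we have $\delta\le\eta+e^{-k}$, and Lemma \ref{lem:compare} gives $\pw\le9(\eta+e^{-k})/\eps$.

Finally, $k\ge\eps^2d/40-2$, while $4.2e^2<32$ and $9e^2<67$. This proves Theorem \ref{thm:main}. \qed

The order of the exponent cannot be improved. Consider a single type with $d$ unit-rate servers and arrival rate $\lambda d$. Under (R1), level crossing gives $\lambda d\Pr(n_A=j+1)\le(d-j)\Pr(n_A=j)$. It follows that $\pw$ is at least the Erlang loss probability. For $\eps\le1/2$, this gives
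\[
\pw\ge\frac{e^{-\lambda d}(\lambda d)^d}{d!}\ge\frac{e^{-\eps^2d}}{e\sqrt d}.
\]

\section{Proof of Theorem \ref{thm:counter}}

In this section and the next, the network is balanced and the algorithm is JSQ, I1F or JIQ.

The construction uses the following effect. Suppose a job can use one whole pool of servers, together with an equally large random sample from many other pools. If the load is very high, the number of idle servers in the single pool fluctuates widely, while that in the sample does not. By concavity, the sample then gets more than half of such jobs, unless its mean idleness is smaller by a constant factor. A chain of these links removes the idle servers from almost all of the network.

\subsection{The Effect of One Extra Job}

We construct $Q(t)$ from Poisson points. Each server has a service clock, and each arrival carries its type and a uniformly random ranking of the servers, which is used to break ties. Let $e_i$ be the $i$th unit vector.

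\begin{lemma}\label{lem:one}
Suppose two copies of the system are driven by the same points and start from $q$ and $q+e_i$. Then at all times the second copy equals the first, or exceeds it by one unit vector. Consequently, adding one arrival or deleting one clock ring changes the later states by zero or by plus one unit vector.
\end{lemma}
\begin{proof}
Suppose the extra job is at server $i$. If the first copy sends an arrival to a server other than $i$, the second makes the same choice. If the first sends it to $i$ and the second sends it to $i'$, the extra job is now at $i'$. A ring at $i$ merges the copies if server $i$ is idle in the first copy. Any other ring leaves the difference unchanged.
\end{proof}

\begin{lemma}\label{lem:var}
In steady state, the number $n_{\mathcal U}$ of idle servers in any set $\mathcal U$ has variance at most $2N$.
\end{lemma}
\begin{proof}
Let $u_t(q)$ be the mean of $n_{\mathcal U}$ at time $t$ when the system starts from $q$. In the coupling of Lemma \ref{lem:one}, let $a(t)$ be the probability that, at time $t$, the extra job is at a server that is idle in the first copy. Then $|u_t(q+e_i)-u_t(q)|\le a(t)\le1$. In that situation the copies merge at rate one, so $\int_0^\infty a(t)\,dt\le1$. Hence
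\[
\int_0^\infty\big(u_t(q+e_i)-u_t(q)\big)^2dt\le1 .
\]
For stationary $Q$, the identity $E[Gu_t^2(Q)]=0$ gives
\[
-\frac d{dt}E[u_t(Q)^2]=E\Big[\sum_{q'\ne Q}G(Q,q')\big(u_t(q')-u_t(Q)\big)^2\Big].
\]
Integrate over $t\ge0$. The left side gives $\mathrm{Var}(n_{\mathcal U})$, because $u_t\to E[n_{\mathcal U}]$. The right side gives at most the total jump rate, which is at most $2N$.
\end{proof}

\subsection{Construction of the Network}

Let $\gamma=1/2000$ and $\theta=(\eps^2d)^{1/3}$. By enlarging $C$, we may assume that $\theta$ is below a sufficiently small absolute constant. Note that $\eps\le\theta^{3/2}$. Define
\[
x_0=\frac{\gamma\theta}{16\eps},\qquad x_\ell=(1-\gamma)^\ell x_0,\qquad
\bar d=\Big\lfloor\frac{\theta x_0}\eps\Big\rfloor=\Big\lfloor\frac{\gamma d}{16\theta}\Big\rfloor .
\]
Let $L$ be the largest integer with $x_L\ge2\gamma^{-3}$. For small $\theta$, we have $L\ge1$, $x_L\le4\gamma^{-3}$ and $\bar d\ge\gamma d/(32\theta)\ge d$.

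Take $N$ to be a sufficiently large multiple of $d\bar d$, and divide the servers into levels $0,\dots,L$. For $\ell<L$, the size $N_\ell$ of level $\ell$ is the smallest multiple of $d\bar d$ that is at least $\theta(1-\gamma)^\ell N$. Level $L$ contains the remaining $N_L\ge(1-2\theta/\gamma)N$ servers. Partition each level $\ell<L$ into pools of size $\bar d$, and level $L$ into pools of size $d$. With $F=\eps N/\gamma$, the arrivals are as follows.
\begin{itemize}
\item For $0\le\ell<L$, jobs of \emph{link $\ell$} arrive at total rate $2\lambda F$. Each has type $P\cup R$, where $P$ is a uniformly random pool of level $\ell$, and $R$ is an independent uniformly random $\bar d$-subset of level $\ell+1$.
\item Each pool $P$ of level $\ell$ is itself a type, with rate $\lambda(1-\kappa_\ell)|P|$. Here $\kappa_\ell=F/N_\ell$ for $\ell\in\{0,L\}$, and $\kappa_\ell=2F/N_\ell$ otherwise.
\end{itemize}
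The choice of parameters gives $\kappa_L<1$ and
\begin{equation}\label{eq:small}
\kappa_\ell x_\ell\le\frac18,\qquad\eps x_\ell\le\frac18\qquad(\ell<L).
\end{equation}
In particular, all rates are positive. The network is balanced, with degree $d$ and load $\lambda$.

\subsection{Idleness Decreases along the Levels}

Let $y_\ell$ be $\bar d$ times the mean fraction of idle servers in level $\ell$.

\begin{lemma}\label{lem:levels}
$y_\ell\le x_\ell$ for $0\le\ell\le L$.
\end{lemma}
\begin{proof}
The network has $\eps N$ idle servers on average, so $y_0\le\bar d\eps/\theta\le x_0$. Suppose that $y_\ell\le x_\ell$ but $y_{\ell+1}>x_{\ell+1}$. Let $X$ and $Y$ be the numbers of idle servers that a job of link $\ell$ sees in $P$ and in $R$. Write $x=x_\ell$ and $z=(1-\gamma)^2x$. Then $E[X]=y_\ell\le x$ and $E[Y]=y_{\ell+1}$.

We first show that $X$ is spread out. The number of idle servers in a pool of level $\ell$ increases at rate at most $\bar d$. When it is positive, it decreases at rate at least $\lambda(1-\kappa_\ell)\bar d$. Level crossing and \eqref{eq:small} give
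\[
\Pr(X=j)\ge\Big(1-\frac1{4x}\Big)\Pr(X=j+1).
\]
Hence $\Pr(X=j')\ge\frac12\Pr(X=j)$ whenever $0\le j'\le j\le2x$. There are at least $z/2$ integers in $[0,z/2]$, and at most $2x+1$ in $[0,2x]$. Also $\Pr(X\le2x)\ge1/2$ by Markov's inequality. Therefore
\[
\Pr(X\le z/2)\ge\frac{z/2}{2(2x+1)}\cdot\frac12\ge\frac1{20}.
\]
Now use the identity
\[
\frac z{X+z}=\frac12-\frac{X-z}{4z}+\frac{(X-z)^2}{4z(X+z)}.
\]
The last term is at least $1/24$ when $X\le z/2$, and $x/z-1\le3\gamma$. It follows that
\begin{equation}\label{eq:bias}
E\left[\frac z{X+z}\right]\ge\frac12-\frac{3\gamma}4+\frac1{480}\ge\frac12+3\gamma .
\end{equation}

We next show that $Y$ is concentrated. Given the state, $Y$ is hypergeometric, so its conditional variance is at most its conditional mean. By Lemma \ref{lem:var},
\[
\mathrm{Var}(Y)\le y_{\ell+1}+\frac{2N\bar d^{\,2}}{N_{\ell+1}^2}\le2y_{\ell+1}
\]
for large $N$. We have $z<(1-\gamma)y_{\ell+1}$ and $y_{\ell+1}>2\gamma^{-3}$. Chebyshev's inequality therefore gives $\Pr(Y<z)\le2/(\gamma^2y_{\ell+1})\le\gamma$.

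When $Y\ge z$, the job goes to level $\ell+1$ with probability $Y/(X+Y)\ge z/(X+z)$. By \eqref{eq:bias}, at least a fraction $\frac12+2\gamma$ of the jobs of link $\ell$ go to level $\ell+1$. Let $N'=N_{\ell+1}+\dots+N_L$. Link $\ell$ is the only traffic shared between these $N'$ servers and the others, and they would receive jobs at rate $\lambda N'$ if it were split evenly. Their actual arrival rate is thus at least
\[
\lambda N'+4\gamma\lambda F=\lambda N'+4\lambda\eps N>N'.
\]
This contradicts the stability proved in Lemma \ref{lem:stable}.
\end{proof}

By Lemma \ref{lem:levels}, a uniformly random pool of level $L$ contains on average at most $x_Ld/\bar d\le128\theta/\gamma^4$ idle servers. This bounds the probability that a job confined to such a pool finds an idle server. These jobs form a fraction $(N_L-F)/N\ge1-3\theta/\gamma$ of all arrivals. Hence
\[
\pw\ge1-3\theta/\gamma-128\theta/\gamma^4,
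\]
which proves Theorem \ref{thm:counter}. \qed

\section{Proof of Theorem \ref{thm:sym}}

Let $S_A$ be the number of servers in $A$ that hold at least two jobs. We compare the system at load $\lambda$ with the system at load $\lambda'=1-\eps/2$, in which all arrival rates are multiplied by $\lambda'/\lambda$. Subscripts indicate the load. If many jobs wait at load $\lambda$, we show that every $S_A$ is large with very high probability at load $\lambda'$. This leaves fewer idle servers than conservation of work requires.

\subsection{A Sharp Threshold in the Load}

\begin{lemma}\label{lem:sharp}
For every type $A$ and every real $c$,
\[
\Pr\nolimits_{\lambda'}(S_A\le c)\le e^{-\frac\eps4(E_\lambda[S_A]-c)^+},\qquad
\Pr\nolimits_{\lambda}(S_A\ge c)\le e^{-\frac\eps4(c-E_{\lambda'}[S_A])^+}.
\]
\end{lemma}
\begin{proof}
Run the system from the empty state over $[0,T]$, with arrival rates $\lambda_Ae^\sigma$ and service rates $e^{-\sigma}$. Here $0\le\sigma\le\sigma_1=\frac12\log(\lambda'/\lambda)$, and $\sigma_1\ge\eps/4$. Let $S=S_A(T)$, and let $Z$ be the number of arrivals minus the number of clock rings. Differentiating the Poisson likelihood gives
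\[
\frac d{d\sigma}\Pr(\mathcal E)=\mathrm{Cov}(Z,\mathbb I_{\mathcal E})
\]
for every event $\mathcal E$.

Call a functional of the points \emph{increasing} if it does not decrease when an arrival is added or a ring is deleted. We use the Harris-FKG inequality \cite[Theorem 20.4]{LP}. It states that two square-integrable functionals of a Poisson process have nonnegative covariance if both increase with the points in one part of the space and decrease with the points in its complement. Thus increasing functionals are nonnegatively correlated.

By Lemma \ref{lem:one}, adding an arrival or deleting a ring increases $S$ by zero or one. Hence $S$, $Z-(S-c)^+$ and $Z+(c-S)^+$ are increasing. In particular, $E[S]$ is nondecreasing in $\sigma$.

For $\mathcal E=\{S\le c\}$, the functional $-\mathbb I_{\mathcal E}$ is increasing, so
\[
\frac d{d\sigma}\Pr(\mathcal E)\le\mathrm{Cov}\big((S-c)^+,\mathbb I_{\mathcal E}\big)=-E[(S-c)^+]\Pr(\mathcal E)\le-(E_{\sigma=0}[S]-c)^+\Pr(\mathcal E).
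\]
For $\mathcal E=\{S\ge c\}$, the functional $\mathbb I_{\mathcal E}$ is increasing, so
\[
\frac d{d\sigma}\Pr(\mathcal E)\ge-\mathrm{Cov}\big((c-S)^+,\mathbb I_{\mathcal E}\big)=E[(c-S)^+]\Pr(\mathcal E)\ge(c-E_{\sigma=\sigma_1}[S])^+\Pr(\mathcal E).
\]
Integrate over $[0,\sigma_1]$ and let $T\to\infty$. Up to a change of time scale, $\sigma=0$ and $\sigma=\sigma_1$ are the systems with loads $\lambda$ and $\lambda'$.
\end{proof}

\subsection{Waiting Jobs Suppress Idle Servers}

\begin{lemma}\label{lem:few}
Consider the stationary system at load $\lambda'$. Let $y\in(0,1]$, $k=\lceil16\log d/y\rceil$ and $M=\max_A\|n_A\|_k$. If $\lambda'\ge1-y/16$ and $M\ge8k/y$, then some type $A$ has
\[
\Pr(S_A\le yd/2)\ge(d+1)^{-k}.
\]
\end{lemma}
\begin{proof}
Let $A$ attain the maximum, and write $n=n_A$. Let $\lambda'_{A'}$ be the arrival rate of type $A'$ at load $\lambda'$. For each server $i$, define
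\[
v_i=\sum_{A'\ni i}\frac{\lambda'_{A'}}{\lambda'd}\,n_{A'},\qquad\text{and let}\quad v=\max_{i\in A}v_i .
\]
The weights in $v_i$ sum to one. Hence $\|v_i\|_k\le M$ and $\|v\|_k\le d^{1/k}M$.

By Jensen's inequality, an idle server $i$ becomes busy at rate $\sum_{A'\ni i}\lambda'_{A'}/n_{A'}\ge\lambda'd/v_i$. Thus $n$ decreases at rate at least $\lambda'dn/v$, where $0/0=0$. It increases at rate at most $d-S_A$. Stationarity applied to the function $\sum_{j\le n}j^k$ gives
\[
\lambda'E\left[\frac{n^{k+1}}v\right]\le E\left[\Big(1-\frac{S_A}d\Big)(n+1)^k\right]
\le\Big(1-\frac y2\Big)(M+1)^k+(d+1)^k\Pr(S_A\le yd/2).
\]
By H\"older's inequality, the left side is at least
\[
\lambda'\frac{M^{k+1}}{\|v\|_k}\ge\lambda'd^{-1/k}M^k\ge\Big(1-\frac y8\Big)M^k .
\]
On the right side, $(1-y/2)(M+1)^k\le(1-y/2)e^{y/8}M^k\le(1-y/4)M^k$. Therefore
\[
(d+1)^k\Pr(S_A\le yd/2)\ge\frac y8M^k\ge1.\qedhere
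\]
\end{proof}

We can now prove the theorem. By symmetry, all $Q_i$ have the same distribution. Level crossing, summed over the servers and over the queue lengths from $j$ upward, gives
\begin{equation}\label{eq:cross}
\Pr(Q_1\ge j+1)=\lambda\Pr(Q_J\ge j).
\end{equation}
Put $y=\lambda\pw$. Taking $j=1$ shows that $E_\lambda[S_A]=yd$ for every $A$. We claim that
\begin{equation}\label{eq:y}
y\le\frac{17\log d}{\sqrt{\eps d}}.
\end{equation}

Suppose not, so that $y^2\eps d>289\log^2d$. Take $k$ and $M$ as in Lemma \ref{lem:few}. Since $d\ge8$, we have $k\le17\log d/y$. Since $\eps^3d\le1$, we have $y\ge8\eps$, which means $\lambda'\ge1-y/16$. At load $\lambda'$, each server is idle with probability $\eps/2$, so $M\ge\eps d/2\ge8k/y$. Lemmas \ref{lem:sharp} and \ref{lem:few} then give, for some $A$,
\[
d^{-2k}\le\Pr\nolimits_{\lambda'}(S_A\le yd/2)\le e^{-\eps yd/8}.
\]
This implies $y^2\eps d\le272\log^2d$, a contradiction. So \eqref{eq:y} holds, and the bound on $\pw$ follows because $\lambda\ge1/2$.

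Now consider JSQ, and suppose that $68\log d\le\sqrt{\eps d}$. Applying \eqref{eq:y} at load $\lambda'$ gives $E_{\lambda'}[S_A]\le d/2$. By Lemma \ref{lem:sharp},
\[
\Pr\nolimits_\lambda(Q_J\ge2)\le\max_A\Pr\nolimits_\lambda(S_A\ge d)\le e^{-\eps d/8}\le d^{-2}.
\]
Under JSQ, $\Pr(Q_J\ge j+1)\le\Pr(Q_1\ge j+1)$. By \eqref{eq:cross}, these tail probabilities decay at least geometrically, with ratio $\lambda$. Since $1/\eps\le d$,
\[
E[W]=E[Q_J]\le\pw+\frac{\Pr(Q_J\ge2)}\eps\le\pw+\frac1d\le\frac{68\log d}{\sqrt{\eps d}}.
\]
This proves Theorem \ref{thm:sym}. \qed

\section{Proof of the Corollary}

We have $\eps^2d=d^{1-2\alpha}$. The first statement follows from Theorem \ref{thm:main}, with $\eta\le1/d$ for Po$s$. The second follows from Theorem \ref{thm:counter}. The third follows from Theorem \ref{thm:main} when $\alpha<0.5$, and from Theorem \ref{thm:sym} when $0.5\le\alpha<1$.

For the last statement, every stable algorithm has $\sum_i\Pr(Q_i=0)=\eps N$. A job can avoid waiting only if its type contains an idle server. Hence
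\[
1-\pw\le\frac1{\lambda N}\sum_A\lambda_AE[n_A]=\frac dN\sum_i\Pr(Q_i=0)=\eps d=d^{1-\alpha}\to0 .
\]

\section{Conclusion}

We showed that JSQ, I1F and JIQ achieve zero waiting on every network satisfying \eqref{eq:net} in the sub-Halfin-Whitt regime, measured by the number of servers that a job can use. For any larger exponent they can fail completely, although on symmetric networks they succeed for all $\alpha<1$.

Several questions remain. We have not determined the behavior at $\alpha=0.5$ and $\alpha=1$. The network of Theorem \ref{thm:counter} has types of different sizes, and its constant is large. It is open whether a dispatching rule that knows the network can reach every $\alpha<1$ on all balanced networks. Our couplings also rely on exponential service times.

\end{document}
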